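\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}
\title{Braid groups and periodic categories}
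\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the twists along an ADE configuration of $2$-spherical objects in a $\Z/N$-graded category give a braid group action which is faithful modulo the centre for every even $N\geq 6$, and that this bound is optimal. In type A and characteristic zero we determine the action on objects for every even $N$: the only other group that occurs is the mapping class group of a punctured sphere. The main tool is a deformation of the cone of the full twist. It applies in every even dimension, and hence to Dehn twists in closed monotone symplectic manifolds.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Seidel and Thomas \cite{st} introduced spherical twists as the algebraic counterparts of Dehn twists along Lagrangian spheres. A configuration of spherical objects in a triangulated category $\D$, arranged according to a Dynkin diagram of type ADE, gives a homomorphism $\rho\colon B\to{\rm Aut}(\D)$ from the braid group of that type. Building on \cite{ks}, they proved that $\rho$ is injective in type A. Brav and Thomas \cite{bt} proved injectivity in all types ADE for $2$-spherical objects. Qiu and Woolf \cite{qw} treated higher dimensions, and Nordskova and Volkov \cite{nv} every dimension other than $1$.

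These theorems concern $\Z$-graded categories, and the proof in \cite{bt} recovers a braid from the highest degree in which certain morphisms exist. Many natural categories are only $\Z/N$-graded, among them categories of matrix factorizations and Fukaya categories of closed monotone symplectic manifolds. In such a category there is no highest degree, and morphisms which a $\Z$-grading would keep apart can cancel. New relations do appear, as Seidel's study of Dehn twists in del Pezzo surfaces shows \cite{lectures}.

Without gradings, Keating \cite{keating} gave a criterion for two Dehn twists in an exact symplectic manifold to generate a free group. The result closest to ours is due to Kim \cite{kim}. It says that $\ker\rho$ is central for an ADE configuration in a $\Z/2$-graded category over $\mathbb C$, provided that there is an `infinitesimal grading' for which the objects have a common integer dimension other than $1$. The proof turns this extra structure into a true grading.

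Our goal is to prove faithfulness with no extra structure. In a periodic category it is natural to ask which braids fix every object of the configuration up to shift. Central braids always do. For $2$-spherical objects over any field, we show that {\it no other braid does if $N\geq 6$ is even}, and that $N\geq4$ suffices in types $D_{2m}$, $E_7$ and $E_8$. In characteristic zero we allow spherical objects of any even dimension, and reach the same conclusion unless $N$ divides one of at most three explicit numbers. In type $A_n$ we also settle the remaining periods: the group acting on objects is always either $B/Z(B)$ or the mapping class group of the sphere with $n+1$ punctures. These statements form Theorem \ref{main}.

The bounds cannot be improved in general. The mapping class group occurs for $N=4$ and every $n\geq2$, and there are non-central relations for $N=2$ in types $D_n$, $E_6$ and $E_7$ (Proposition \ref{sharp}). On the other hand, in characteristic zero $\rho$ is injective for every even $N$ as soon as the configuration extends to one indexed by a wild tree (Theorem \ref{wild}). The cases we leave undecided are listed in Remark \ref{open}.

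Our proof takes the theorem of \cite{bt} as an input. A periodic configuration degenerates to a $\Z$-graded one, and the problem is to show that spaces of morphisms do not jump in the degeneration. The cone of the natural map from the identity to the full twist is a bimodule built from free bimodules in only two adjacent degrees. It therefore deforms to a functor from the graded category to the periodic one, even when the identity bimodule does not. This functor sends each spherical object of interest to two copies of itself, which is enough to compare morphisms.

The paper is arranged as follows. Section 2 fixes notation and constructs the degeneration. Section 3 proves Theorems \ref{main} and \ref{wild}, apart from one proposition. That proposition is proved in Section 4 by means of Kleinian singularities, which also supply the examples. Section 5 applies the results to Dehn twists.

\section{{\bf Background on braid groups and periodic categories}}

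\noindent{\bf Braid groups}
\medskip

Let $\Gamma$ be a finite tree with $n\geq2$ nodes. Its braid group $B$ has generators $\sigma_i$, $i\in\Gamma$, with $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for adjacent nodes and $\sigma_i\sigma_j=\sigma_j\sigma_i$ otherwise. We write $W$ for the Weyl group, $s_i$ for its generators, and $\tilde w\in B$ for the lift of $w\in W$ given by a reduced word.

Suppose $\Gamma$ is of type ADE, with Coxeter number $h$ and longest element $w_0$. Then $\Delta=\tilde w_0$ has length $nh/2$, and $\Delta\sigma_i=\sigma_{\nu(i)}\Delta$ for a diagram automorphism $\nu$. The centre $Z(B)$ is generated by $\Delta$ if $\nu=1$, that is, in types $D_{2m}$, $E_7$, $E_8$, and by $\Delta^2$ otherwise \cite{bs}.

In type $A_n$ we number the nodes $1,\dots,n$ along the chain and put $\tau=\sigma_1\cdots\sigma_n\sigma_n\cdots\sigma_1$. The quotient of $B$ by the normal closure of $\tau$ and $\Delta^2$ is the mapping class group $\Mod_{0,n+1}$ of the sphere with $n+1$ unordered punctures \cite[Theorem 4.5]{birman}.

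\medskip
\noindent{\bf Spherical objects in periodic categories}
\medskip

Throughout, $\kk$ is a field, $N>0$ and $d$ are even integers, and
$$e=d-2.$$
A {\it $\Z/N$-graded category} $\D$ is the homotopy category of a pretriangulated $\kk$-linear dg or $A_\infty$-category whose morphism complexes are $\Z/N$-graded. We put $[X,Y]_*=\bigoplus_{m\in\Z/N}\Hom(X,Y[m])$ and $\hom(X,Y)=\dim[X,Y]_*$, which we assume to be finite. We write $X\sim Y$ if $X$ is isomorphic to a shift of $Y$. The same notation is used for $\Z$-graded categories.

\begin{definition}
An object $S$ is {\rm $d$-spherical} if $[S,S]_*\simeq\kk[x]/(x^2)$ with $x$ of degree $d$, and if for every $X$ the coefficient of $x$ in the composition is a perfect pairing between $[S,X]_*$ and $[X,S]_*$. A {\rm $\Gamma$-configuration} is a collection of $d$-spherical objects $S_i$, $i\in\Gamma$, such that for $i\ne j$ the number $\hom(S_i,S_j)$ is $1$ if $i,j$ are adjacent and $0$ otherwise.
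\end{definition}

The twist $t_SX$ is the cone of $\RHom(S,X)\otimes S\to X$. We use the following standard facts \cite{st}, whose proofs do not require degrees to be integers. The functor $t_S$ is an autoequivalence, depends only on $S$ up to shift, and sends $S$ to $S[1-d]$. We have $Ft_S\simeq t_{FS}F$ for every enhanced autoequivalence $F$. Writing $t_i=t_{S_i}$, we have $t_it_jS_i\sim S_j$ for adjacent $i,j$. Hence $\sigma_i\mapsto t_i$ defines a homomorphism $\rho\colon B\to{\rm Aut}(\D)$, written $\alpha\mapsto t_\alpha$.

Our subject is the subgroup
$$K=\{\beta\in B: t_\beta S_i\sim S_i\text{ for all }i\in\Gamma\},$$
which contains $\ker\rho$. If $\beta\in K$, then $t_\beta$ commutes with every $t_i$, and so fixes every $t_\alpha S_i$ up to shift. Thus $K$ is normal, and $B/K$ is the group which acts on these objects.

Call two $\Gamma$-configurations, possibly with different gradings, {\it numerically equivalent} if the numbers $\hom(t_\alpha S_i,t_\beta S_j)$ are the same for both. The next lemma is in the spirit of \cite{keating}.

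\begin{lemma}\label{criterion}
If $X,Y$ are spherical, $\hom(X,Y)\geq2$ and $X\not\sim Y$, then $\hom(X,t_YX)\geq4$. Consequently the same relations $t_\alpha S_i\sim t_\beta S_j$ hold in numerically equivalent configurations, and such configurations have the same group $K$.
\end{lemma}

\begin{proof}
Both endomorphism rings are local and $X\not\sim Y$, so the composition $[Y,X]_*\otimes[X,Y]_*\to[X,X]_*$ has image in $\kk x$. The long exact sequence gives $\hom(X,t_YX)\geq\hom(X,Y)^2$. It follows that $X\sim Y$ if and only if $\hom(X,Y)=\hom(X,t_YX)=2$.
\end{proof}

In a $\Z$-graded configuration of $2$-spherical objects we always place the morphisms between adjacent objects in degree $1$. Then $t_it_jS_i\simeq S_j$ for adjacent $i,j$. The extension closure $\cH$ of the $S_i$ is the heart of a bounded $t$-structure on the triangulated category they generate, and the $S_i$ are its simple objects. In type ADE, \cite[Theorem 3.1]{bt} says that $\rho$ is injective for such a configuration. The following facts are known.

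\begin{lemma}\label{graded}
For a $\Z$-graded ADE configuration of $2$-spherical objects:
\begin{enumerate}
\item $t_{\tilde w}S_i\in\cH$ whenever $\ell(ws_i)>\ell(w)$;
\item $t_\Delta S_i\simeq S_{\nu(i)}[-1]$;
\item $K=Z(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $w\neq1$, choose $j$ with $\ell(ws_j)<\ell(w)$, and write $w=w'w''$ with $w'$ shortest in the coset $w\langle s_i,s_j\rangle$. Then $w''$ is $s_j$, or $s_is_j$ with $i,j$ adjacent. So $t_{\tilde w''}S_i$ is $S_i$, $S_j$, or an extension of the two. By induction on length, $t_{\tilde w'}S_i$ and $t_{\tilde w'}S_j$ lie in $\cH$.

b) Take $w=w_0s_i$. The twists act on classes as simple reflections, so $t_{\tilde w}S_i\in\cH$ has the class of $S_{\nu(i)}$ and is isomorphic to it. Now use $\Delta=\tilde w\sigma_i$.

c) By b), $Z(B)\subset K$. Conversely, $\rho(K)$ commutes with $\rho(B)$ and $\rho$ is injective.
\end{proof}

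\noindent{\bf Models over a polynomial ring}
\medskip

Let $E$ be the zigzag algebra of $\Gamma$. It has a basis consisting of an idempotent for each node, a pair of opposite arrows for each edge, and a loop $x_i$ at each node, of lengths $0$, $1$ and $2$. The product of two opposite arrows is the loop at their base point, and all other products of basis elements of positive length vanish. We grade $E$ by length.

Hochschild cochains are normalized and taken relative to the idempotents. A cochain has {\it weight} $p$ if it lowers total length by $p$. If it has $r$ inputs, its degree is then $r-p$. Weights are even because $\Gamma$ is a tree, and the Hochschild differential preserves them.

\begin{definition}
Let $u$ have degree $2$. A {\rm model} is a strictly unital, $\Z$-graded, $\kk[u]$-linear $A_\infty$-structure $\A$ on $E[u]$ with $m_1=0$ and $m_2$ the given product. It is {\rm homogeneous} (for $d$ and $N$) if the coefficient of $u^j$ in its operations involves only weights $p$ with
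\begin{equation}\label{homog}
N\mid 2j+pe/2.
\end{equation}
\end{definition}

Equivalently, the operations preserve the {\it auxiliary $\Z/N$-grading} in which an element of length $p$ has degree $pe/2$ and $u$ has degree $-2$.

Setting $u=0$ and passing to twisted complexes gives a $\Z$-graded configuration of $2$-spherical objects, the {\it reduction}. Setting $u=1$ gives a $\Z/2$-graded configuration. In both cases the pairings are perfect on the generators, and hence on all objects by the five lemma. Numerical equivalence of models refers to the configurations at $u=1$.

Give the two arrows of each edge the degrees $1$ and $d-1$. A component of weight $p$ of $m_r$ then lowers degree by $pd/2$, and it occurs with $u^j$ where $2j=p+2-r$. So (\ref{homog}) says precisely that the structure at $u=1$ is $\Z/N$-graded, with $d$-spherical objects.

\begin{lemma}\label{model}
Every $\Gamma$-configuration of $d$-spherical objects in a $\Z/N$-graded category is numerically equivalent to a homogeneous model.
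\end{lemma}

\begin{proof}
Shift the $S_i$ so that the morphisms along each edge have degrees $1$ and $d-1$. Their composite in $[S_i,S_i]_*$ is non-zero by duality. It is not invertible, since $\hom(S_i,S_j)=1$, so it is a multiple of $x_i$. After rescaling along the tree, the endomorphism algebra of $\bigoplus S_i$ is therefore $E$.

Choose a strictly unital minimal $A_\infty$-structure on $E$ representing the enhancement. For a non-zero component of weight $p$ of $m_r$, $r\geq3$, the number $p+2-r$ is even. It is also non-negative, because each input has length at least $1$ and the output has length at most $2$. Multiplying this component by $u^{(p+2-r)/2}$ gives the model.
\end{proof}

Modules and bimodules over a model are strictly unital $A_\infty$-(bi)modules which are free and bounded below as graded $\kk[u]$-modules. A subscript $0$ denotes reduction modulo $u$. The morphism complexes have no $u$-torsion and are $u$-adically complete in each degree, so successive approximation gives the following.

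\begin{itemize}
\item[(L1)] A morphism $M_0\to M'_0$ lifts to $M\to M'$ if $\Ext^{<0}(M_0,M_0')=0$, since the obstruction at order $u^j$ lies in $\Ext^{1-2j}(M_0,M'_0)$.
\item[(L2)] A map of morphism complexes which is a quasi-isomorphism modulo $u$ is a quasi-isomorphism. In particular, a lift of an isomorphism is an isomorphism.
\item[(L3)] The obstruction to extending a bimodule $\Psi$ from $\kk[u]/(u^j)$ to $\kk[u]/(u^{j+1})$ lies in $\Ext^{2-2j}(\Psi_0,\Psi_0)$. It is represented by the coefficient of $u^j$ in the bimodule equations.
\end{itemize}

The cone formulas for $t_i^{\pm1}$ make sense over $\kk[u]$ and commute with specializing $u$. So we have modules $X=t_\alpha S_i$, which we call {\it orbit objects}. By (L1) and (L2), $X$ is the only lift of $X_0$ up to isomorphism. In particular, Lemma \ref{graded} b) holds over $\kk[u]$, and $Z(B)\subset K$ for every ADE configuration. Since $\Ext^*(X_0,X_0)$ is even, $\Ext^*(X,X)$ is free over $\kk[u]$ on generators of degrees $0$ and $2$.

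\section{{\bf Spherical twists and braid group actions}}

We attach to each Dynkin diagram the following {\it exceptional numbers}.
$$\begin{array}{l|l|l}
\Gamma&\text{first kind}&\text{second kind}\\ \hline
A_n&\text{none}&4+(n+1)e\\
D_n,\ n\text{ even}&2+2e,\quad 2+(n-2)e&\text{none}\\
D_n,\ n\text{ odd}&2+2e,\quad 2+(n-2)e&4+(2n-2)e\\
E_6&2+3e,\quad 2+4e&4+12e\\
E_7&2+4e,\quad 2+6e&\text{none}\\
E_8&2+6e,\quad 2+10e&\text{none}
\end{array}$$
The number of the second kind is $4+he$, and is present when $\nu\ne1$.

\begin{theorem}\label{main}
Consider an ADE configuration of $n\geq 2$ objects which are $d$-spherical in a $\Z/N$-graded category, with $d$ and $N$ even. Assume that $\kk$ has characteristic zero, or that $d=2$ and $N\geq4$.
\begin{enumerate}
\item If $N$ divides no exceptional number of $\Gamma$, then $K=Z(B)$. In particular, $\ker\rho$ is central.
\item In type $A_n$, with no divisibility assumption, $K$ is either $Z(B)$ or the kernel of $B\to\Mod_{0,n+1}$.
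\end{enumerate}
\end{theorem}

For $d=2$ the exceptional numbers of the two kinds are $2$ and $4$. Thus, over any field, a) covers all $N\geq6$, and all $N\geq4$ in types $D_{2m}$, $E_7$, $E_8$.

The proof rests on two propositions about models of type ADE. The first says that the terms of order $u^2$ and higher almost never matter.

\begin{proposition}\label{compare}
Let $\A$ and $\A'$ be models which agree modulo $u^2$. They are numerically equivalent in each of the following cases:
\begin{enumerate}
\item they agree modulo $u^3$;
\item $\nu=1$;
\item both are homogeneous, their reduction has no higher products, and $N\nmid 4+he$;
\item $\Gamma=A_n$, the model $\A'$ extends to a model of type $A_{n+1}$ with a new node attached to the node $1$, and the configuration of $\A$ at $u=1$ does not satisfy
\begin{equation}\label{sphere}
t_n\cdots t_2S_1\sim t_n^{-1}\cdots t_2^{-1}S_1.
\end{equation}
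\end{enumerate}
\end{proposition}

The second deals with the term of order $u$, and is proved in Section 4.

\begin{proposition}\label{first}
Let $\kk$ be algebraically closed of characteristic zero, let $\A$ be a homogeneous model, and suppose that $N$ divides no exceptional number of the first kind. After replacing $\A$ by an isomorphic homogeneous model, we can find a homogeneous model $\A'$ such that $\A\equiv\A'$ modulo $u^2$, the reduction has no higher products, and $\A'$ is numerically equivalent to its reduction. In type $A_n$ we can also arrange that $\A'$ extends as in Proposition \ref{compare} d).
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{criterion} and \ref{model} we may work with a homogeneous model $\A$, and we may extend the ground field.

a) If $d=2$ and $N\geq4$, then by (\ref{homog}) the model $\A$ agrees modulo $u^{N/2}$ with the constant model $\A'=\A_0[u]$, and we apply Proposition \ref{compare} a) or b). In characteristic zero, we take $\A'$ from Proposition \ref{first} and apply Proposition \ref{compare} b) or c). Either way, $\A$ is numerically equivalent to a $\Z$-graded configuration, and $K=Z(B)$ by Lemma \ref{graded}.

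b) Choose $\A'$ in the same way. In type A the algebra $E$ is intrinsically formal over every field \cite[Lemma 4.21]{st}, so the constant model can be taken to be $E[u]$, which extends to type $A_{n+1}$. By Proposition \ref{compare} d), either $K=Z(B)$ or (\ref{sphere}) holds.

Assume (\ref{sphere}). Then $t_\tau S_1\sim S_1$. Moreover, $\Delta^2$ is the product of $\tau$ and the full twist of the subdiagram $\{2,\dots,n\}$, and both full twists fix $S_2,\dots,S_n$ up to shift. So $\tau\in K$, and $K$ contains the kernel of $B\to\Mod_{0,n+1}$.

For the other inclusion, we claim that if $n\geq3$ then $S_1,\dots,S_{n-1}$ do not satisfy the analogue of (\ref{sphere}). If they did, then with $V=t_{n-2}\cdots t_2S_1$ we would have
$$t_{n-1}^2V\sim t_{n-2}^{-1}\cdots t_2^{-1}S_1.$$
The right side has no morphisms from $S_n$. But $\hom(S_n,V)=0$ and $\hom(S_{n-1},V)=1$, so the cone of $V\to t_{n-1}^2V$ is a shift of the cone of $x_{n-1}$. This endomorphism acts as zero on $[S_n,S_{n-1}]_*$, so $\hom(S_n,t_{n-1}^2V)=2$. This proves the claim. Hence the group $K$ of this subconfiguration is the centre of $B'=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$.

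Now let $\beta\in K$. Since $N$ is even, the Euler form is defined, and the classes of the $S_i$ span a copy of the root lattice. The image of $\beta$ in $W$ sends each simple root to itself up to sign. It is therefore central, and hence trivial. If $n=2$ we are done, as $\Mod_{0,3}=W$. If $n\geq3$, then $B'$ maps onto the stabilizer of the last puncture, so $\beta$ has the same image in $\Mod_{0,n+1}$ as some $\beta'\in B'$. Then $\beta'\in K$, so $\beta'$ is a power of the full twist of $B'$. That full twist is a Dehn twist around a single puncture, and is trivial in $\Mod_{0,n+1}$.
\end{proof}

The next lemma converts a functor into a numerical equivalence. Let $\A,\A'$ be models with the same reduction, with module categories $\cC,\cC'$. We denote corresponding orbit objects by $X\in\cC$ and $X'\in\cC'$.

\begin{lemma}\label{double}
Let $\Phi\colon\cC'\to\cC$ be a $\kk[u]$-linear dg functor and $\varepsilon\colon\Phi_0\to\Id$ a natural transformation. Suppose there is $m\geq2$ such that $\Phi_0X_0\simeq X_0\oplus X_0[1-m]$ for every orbit object, with $\varepsilon$ the first projection. Then there are triangles
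\begin{equation}\label{triangle}
X[-m]\xrightarrow{\ \varphi_X\ }X\xrightarrow{\ s_X\ }\Phi X'
\end{equation}
in which $s_X$ reduces to a section of $\varepsilon$. Furthermore:
\begin{enumerate}
\item if every $\varphi_X$ vanishes, then $\A$ and $\A'$ are numerically equivalent;
\item if $m$ is even and $\varphi_X=c_Xu^{m/2}$ with $c_X\in\kk$ for every $X$, then either all the $c_X$ vanish or none does.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of $\varepsilon$ lifts to a morphism $s_X$ by (L1). Its cone lifts $X_0[1-m]$, so is isomorphic to $X[1-m]$. This gives (\ref{triangle}).

a) We have $\Phi Y'\simeq Y\oplus Y[1-m]$ for every orbit object $Y$, and $\Ext^*(Y,Y)$ surjects onto $\Ext^*(Y_0,Y_0)$. So $\varepsilon$ lifts to a morphism $\pi_Y\colon\Phi Y'\to Y$. Consider the map of complexes
$$\RHom(X',Y')\to\RHom(X,Y),\qquad g\mapsto\pi_Y\circ\Phi(g)\circ s_X.$$
By naturality of $\varepsilon$, its reduction induces the identity of $\Ext^*(X_0,Y_0)$. By (L2) it is a quasi-isomorphism. The two cohomologies therefore have the same rank over $\kk[u]$, and this rank is the value of $\hom$ at $u=1$.

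b) Invert $u$. Then $\Phi X'$ is zero if $c_X\ne0$, and is $X\oplus X[1]$ if $c_X=0$. For adjacent $i,j$, put $X_1=t_\alpha S_i$, $X_2=t_\alpha S_j$ and $X_3=t_\alpha t_iS_j$. There is a triangle $X_2'\to X_3'\to X_1'$. If $c_{X_1}\neq0$ and $c_{X_2}=0$, then $\Phi X'_2\simeq\Phi X'_3\neq0$, so
$$X_2\oplus X_2[1]\simeq X_3\oplus X_3[1].$$
This is impossible, since $\hom(X_2,X_2)=2$ and $\hom(X_2,X_3)=1$. As $\Gamma$ is connected, $c$ vanishes on all or none of the objects $t_\alpha S_i$, $i\in\Gamma$. The collections for $\alpha$ and $\alpha\sigma_i$ share an object up to shift, so the alternative does not depend on $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
We begin over the reduction, and regard functors as bimodules. Let $L_{ij}=\RHom(S_i,?)\otimes S_j$. These are the free bimodules, so $\Ext^{<0}(L_{ij},L_{i'j'})=0$.

Choose a reduced word $w_0=s_{i_1}\cdots s_{i_l}$, and let $\Psi_1$ be the fibre of the composite
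$$\Id\to t_{i_1}\to t_{i_1}t_{i_2}\to\cdots\to t_\Delta.$$
It is an iterated extension of the fibres of the separate steps, which are
\begin{equation}\label{pieces}
\RHom(S_{i_a},?)\otimes t_{i_1}\cdots t_{i_{a-1}}S_{i_a},\qquad 1\leq a\leq l.
\end{equation}
By Lemma \ref{graded} a), $\Psi_1$ is thus an iterated extension of unshifted bimodules $L_{ij}$. Let $\Psi_2$ be the fibre of $\Id\to t_\Delta\to t_\Delta^2$. There is a triangle $\Psi_1\to\Psi_2\to t_\Delta\Psi_1$, and by Lemma \ref{graded} b) the last term is an iterated extension of bimodules $L_{ij}[-1]$. Hence
\begin{equation}\label{vanish}
\Ext^{\leq-2}(\Psi_q,\Psi_q)=0\qquad\text{for }q=1,2.
\end{equation}

Suppose that $\A\equiv\A'$ modulo $u^r$, where $r\geq2$. The construction of $\Psi_q$ and of the map $\varepsilon\colon\Psi_q\to\Id$ makes sense over $\kk[u]/(u^r)$. We view the result as an $(\A',\A)$-bimodule defined modulo $u^r$. By (L3) and (\ref{vanish}), this bimodule extends over $\kk[u]$. Tensoring with it gives a functor $\Phi_q\colon\cC'\to\cC$.

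\medskip
\noindent{\bf Case 1} Suppose $\nu=1$. Then $\Delta$ is central, so $t_\Delta X_0\simeq X_0[-1]$ for every orbit object. Any morphism $X_0\to X_0[-1]$ is zero, so $\Psi_1X_0\simeq X_0\oplus X_0[-2]$. Lemma \ref{double} applies to $\Phi_1$ with $m=3$, and $\varphi_X\in\Ext^3(X,X)=0$. This proves b).

\medskip
For the remaining cases put $\Phi=\Phi_2$. Since $\Delta^2$ is central, we find in the same way that $\Psi_2X_0\simeq X_0\oplus X_0[-3]$, and Lemma \ref{double} applies with $m=4$. Modulo $u^r$, the morphism $\varepsilon s_X$ is defined and invertible, so $s_X$ is split injective and $\varphi_X$ vanishes. As $\Ext^*(X,X)$ is free on generators of degrees $0$ and $2$, we conclude that
$$\varphi_X=c_Xu^2,\qquad\text{with }c_X=0\text{ if }r\geq3.$$
This proves a).

\medskip
\noindent{\bf Case 2} Assume the hypotheses of c). All the constructions above can be carried out compatibly with the auxiliary grading. The reduction $E$ has an extra grading by length. On the corresponding Grothendieck group, which is free of rank $n$ over $\Z[v^{\pm1}]$, each $t_i$ has determinant $-v^2$. The functor $t_\Delta^2$ multiplies all the classes $[S_i]$ by the same power of $v$, because $\Gamma$ is connected. As $\Delta^2$ has length $nh$, this power is $v^{2h}$. So in (\ref{triangle}) the morphism $\varphi_{S_i}$ has auxiliary degree $he$. Since $u^2$ has auxiliary degree $-4$ and $N\nmid4+he$, we get $c_{S_i}=0$. Lemma \ref{double} now gives c).

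\medskip
\noindent{\bf Case 3} Let $\Gamma=A_n$, let $\A'$ extend as in d), and suppose that the two models are not numerically equivalent. We shall prove (\ref{sphere}). By Lemma \ref{double}, every $c_X$ is non-zero. So every $\Phi S_i'$, and hence the bimodule defining $\Phi$, becomes acyclic when $u$ is inverted.

The object at the new node restricts to an $\A'$-module $T$ such that $\RHom(S_i,T_0)$ is $\kk[-1]$ for $i=1$ and zero otherwise. We may assume that our word for $w_0$ is $s_n\cdots s_1$ followed by a word in $s_2,\dots,s_n$. Only one term of (\ref{pieces}) is then non-zero on $T_0$. Put
$$X^+=t_n\cdots t_2S_1,\qquad X^-=t_1\cdots t_{n-1}S_n\simeq t_n^{-1}\cdots t_2^{-1}S_1,$$
where the isomorphism follows inductively from $t_{j-1}S_j\simeq t_j^{-1}S_{j-1}$. We have $\Psi_1T_0\simeq X_0^+[-1]$ and $t_\Delta X_0^+\simeq X_0^-[-1]$, so there is a triangle
$$X_0^+[-1]\to\Psi_2T_0\to X_0^-[-2].$$
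Both $X_0^\pm$ lie in $\cH$, so the first map lifts by (L1). By uniqueness of lifts we obtain a triangle $X^+[-1]\to\Phi T\to X^-[-2]$. Its middle term becomes acyclic when $u$ is inverted, since tensor products commute with localization. Hence $X^+\sim X^-$ at $u=1$, which is (\ref{sphere}).
\end{proof}

\noindent{\bf Configurations inside wild trees}
\medskip

A tree is {\it wild} if it is neither Dynkin nor extended Dynkin. Inside a wild tree there are no exceptional periods, and the centre is detected as well.

\begin{theorem}\label{wild}
Let $\kk$ have characteristic zero, and let $d$ and $N$ be even. Suppose that an ADE configuration of type $\Gamma$ is part of a configuration indexed by a wild tree $\Gamma'$. Then only the trivial braid of type $\Gamma$ fixes all the $S_j$, $j\in\Gamma'$, up to shift. In particular, $\rho$ is injective.
\end{theorem}

\begin{proof}
Take a model $\A$ of type $\Gamma'$. The zigzag algebra $E$ of $\Gamma'$ is Koszul dual to the preprojective algebra $\Pi$ \cite{ee}. So $\HH^*(E)$ is computed, weight by weight, by a Koszul complex in degrees $0,1,2$, and $\HH^0(E)$ is the centre of $\Pi$. For a wild tree this centre is $\kk$ \cite[Section 8]{cbeg}. Thus every cocycle of degree at most $0$ and positive weight is a coboundary.

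Let $j\geq1$ be least such that $u^j$ occurs in $\A$. The component of least weight in the coefficient of $u^j$ is a cocycle of degree $2-2j$ and positive weight. An $A_\infty$-isomorphism $\Id+u^jg$ removes it, and otherwise changes only higher weights and higher powers of $u$. Repeating this, first in the weight and then in $j$, gives $\A\simeq\A_0[u]$. The process converges because only finitely many weights and powers of $u$ can occur with a given number of inputs.

By Lemma \ref{criterion} we may therefore assume that the configuration is $\Z$-graded and $2$-spherical. By Lemma \ref{graded}, a braid $\beta$ as in the statement is a central power $\Delta^m$, and $t_\beta S_i\simeq S_i[-m]$ for $i\in\Gamma$. Choose $j\notin\Gamma$ adjacent to some $i\in\Gamma$. The morphism between $S_i$ and $S_j$ keeps its degree, so $t_\beta S_j\simeq S_j[-m]$. But twists at nodes of $\Gamma$ preserve the multiplicity of $S_j$ in each cohomology object with respect to $\cH$. Hence $m=0$.
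\end{proof}

\section{{\bf Kleinian singularities and matrix factorizations}}

In this section $\kk$ is algebraically closed of characteristic zero. Let $G\subset SL_2(\kk)$ be the finite subgroup of type $\Gamma$. Put $\Lambda=\kk[\xi,\eta]\rtimes G$ and $R=\kk[\xi,\eta]^G$, and let $\m\subset R$ be the ideal of the origin. We have $R=\kk[y_1,y_2,y_3]/(F)$ with homogeneous generators $y_i$. In type A we take $y_1=\xi\eta$ and $F=y_2y_3-y_1^h$. In types $D_n,E_6,E_7,E_8$ we have $F=y_3^2+F'(y_1,y_2)$, and the degrees $(p_1,p_2)$ of $y_1,y_2$ are respectively
$$(4,2n-4),\qquad(6,8),\qquad(8,12),\qquad(12,20).$$
Thus the exceptional numbers of the first kind are the $2+p_ie/2$.

\medskip
\noindent{\bf The model of a potential}
\medskip

For $f\in\m$, let $\cM_f$ be the dg category of finitely generated graded projective $\Lambda[u]$-modules with an endomorphism $\delta$ of degree $1$ satisfying $\delta^2=uf$. Here $\Lambda$ is in degree $0$. At $u=0$ we get perfect complexes over $\Lambda$, and at $u=1$ we get equivariant matrix factorizations of $f$. The morphism complexes are free over $\kk[u]$ and bounded below. Hence (L1), (L2) and Lemma \ref{double} hold in these categories, with the same proofs.

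The irreducible representations of $G$ give simple $\Lambda$-modules at the origin. By the McKay correspondence, the non-trivial ones are indexed by $\Gamma$ and have Ext algebra $E$. Their Koszul resolutions lift to objects $S_i$ of $\cM_f$: add to the differential $u$ times exterior multiplication by $\sum_p df_p/p$, where $f_p$ is the part of $f$ of degree $p$. The trivial representation gives an object $S_{\rm triv}$ in the same way.

Homological perturbation, using a contraction at $u=0$ which preserves polynomial degree, transfers the endomorphism algebra of $\bigoplus_{i\in\Gamma}S_i$ to an $A_\infty$-structure $\A_f$ on $E[u]$. Each weight in the coefficient of $u^j$ is a sum of $j$ degrees occurring in $f$. A component of weight $p$ has $p+2-2j$ inputs. So the reduction has no higher products, and $\A_f$ is a model if $f$ has no quadratic term. It is homogeneous if $N\mid2+pe/2$ for every degree $p$ occurring in $f$.

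Up to sign, the coefficient of $u$ in $\A_f$ represents $\kappa(f)$, where
$$\kappa\colon R\to\HH^0(E)$$
is given by the action of $R$ on $\Lambda$-modules. Indeed, on the dg algebra the first-order term is the commutator with a null-homotopy of $f$, and this cochain is cohomologous to $\pm f\cdot\Id$. The map $\kappa$ takes degree to weight.

The groups $\HH^*(E)$ were computed in \cite{el,lu}. We need the following description in terms of $\kappa$.

\begin{lemma}\label{kappa}
The map $\kappa$ is surjective and kills the ideal generated by the $\partial F/\partial y_i$. Hence $\HH^0(E)$ is spanned by the images of the monomials in $y_1,y_2$, and in type A by those of the powers of $y_1$.
\end{lemma}

\begin{proof}
We work weight by weight. Let $\hat E$ be the Ext algebra of all the simple modules at the origin, and let $\cG$ be its Koszul dual dg algebra. This is a dg path algebra quasi-isomorphic to the basic algebra of $\Lambda$. Let $\epsilon$ be the idempotent of the trivial representation and $J=\cG\epsilon\cG$.

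For a $\cG$-bimodule $M$, the twisted tensor product of $M$ and $\hat E$ computes $\HH^*(\cG,M)$. For $M=\cG$ it is the Hochschild complex of $\hat E$, for $M=\cG/J$ it is that of $E$, and the quotient map is restriction. The resulting map $R=\HH^0(\cG)\to\HH^0(E)$ is $\kappa$; see \cite{keller} for this form of Koszul duality.

Since $\Lambda$ is $2$-Calabi-Yau, $\HH^*(\cG,M)\simeq\HH_{2-*}(\cG,M)$ \cite{vdb}. Since $\cG$ is a path algebra, $J\simeq\cG\epsilon\otimes^L_{\epsilon\cG\epsilon}\epsilon\cG$. As $\epsilon\cG\epsilon\simeq R$, this gives $\HH_*(\cG,J)\simeq\HH_*(R)$. We obtain an exact sequence
$$\HH_2(R)\to\HH_2(\Lambda)\simeq R\xrightarrow{\ \kappa\ }\HH^0(E)\to\HH_1(R)\to\HH_1(\Lambda).$$
The outer maps are induced by the inclusion $R=\epsilon\Lambda\epsilon\subset\Lambda$. They are $R$-linear, and are isomorphisms away from the origin, where this inclusion is a Morita equivalence.

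The module $\HH_1(R)=\Omega^1_R$ has a resolution $0\to R\to R^3\to\Omega_R^1\to0$. So it has positive depth, and no non-zero submodule supported at the origin. The last map is therefore injective, and $\kappa$ is onto. Finally, by normality, the identification of the free module $\HH_2(\Lambda)$ with the canonical module of $R$ extends over the origin. The image of $\Omega^2_R$ in the canonical module is the ideal of partial derivatives of $F$ times a generator.
\end{proof}

The next lemma is analogous to the fact that homology over a hypersurface depends only on the leading term of its equation, studied by Avramov and Iyengar \cite{ai}.

\begin{lemma}\label{square}
If $f\in\m^2$, then $\A_f$ is numerically equivalent to its reduction.
\end{lemma}

\begin{proof}
This is clear for $f=0$. So it is enough to compare $f'\in\m^2$ with $f=f'+ab$, where $a,b\in\m$. Define $\Phi\colon\cM_{f'}\to\cM_f$ by
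$$\Phi(P,\delta)=\left(P\oplus P[-1],\ \begin{pmatrix}\delta&ub\\ a&-\delta\end{pmatrix}\right).$$
Its reduction is the fibre of multiplication by $a$. For an orbit object, $a$ acts nilpotently on $X_0$ and $\Hom(X_0,X_0)=\kk$, so $a$ acts as zero. Thus Lemma \ref{double} applies with $m=2$. Since $\varphi_X$ vanishes modulo $u$, it equals $c_Xu$.

All entries of the differential of $\Phi S'_i$ lie in the ideal $(\xi,\eta)$, so this object does not become contractible when $u$ is inverted. Hence $c_{S_i}=0$, and Lemma \ref{double} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
The group $\HH^2(E)$ vanishes in positive weights \cite{el,lu,lw}. We may therefore remove the higher products of the reduction one weight at a time. Each step uses a cochain of the weight being removed, and so preserves homogeneity.

The coefficient of $u$ is now a cocycle of degree $0$ on $E$. Its weights $p$ satisfy $p\geq4$ and $N\mid2+pe/2$. By Lemma \ref{kappa} its class is that of the coefficient of $u$ in $\A_f$, where $f$ is a combination of monomials of these degrees in $y_1,y_2$, or in $y_1$ alone in type A. None of these monomials is linear: in type A because $y_1$ has degree $2$, and otherwise by the hypothesis on $N$. So $f\in\m^2$.

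The model $\A'=\A_f$ is homogeneous, and Lemma \ref{square} applies to it. A homogeneous isomorphism $\Id+ug$ makes $\A$ agree with $\A'$ modulo $u^2$.

In type A, $f$ is invariant under the diagonal torus of $SL_2$. The torus-equivariant endomorphism algebra of $S_1\oplus\cdots\oplus S_n$ maps quasi-isomorphically to the one for any cyclic subgroup of order at least $n+1$, as one checks modulo $u$. The cyclic group of order $n+2$ then gives the extension to type $A_{n+1}$.
\end{proof}

\noindent{\bf Actions which are not faithful}

\begin{proposition}\label{sharp}
There is a $\Gamma$-configuration of $d$-spherical objects in a $\Z/N$-graded category with $K\neq Z(B)$ in each of the following cases:
\begin{enumerate}
\item $\Gamma=A_n$ and $N\mid4+(n+1)e$, in which case $B/K\simeq\Mod_{0,n+1}$;
\item $\Gamma$ is $D_n$, $E_6$ or $E_7$, and $N\mid2+p_1e/2$.
\end{enumerate}
In both cases $\ker\rho$ is not central.
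\end{proposition}

In particular, the divisibility condition of Theorem \ref{main} is exact in type A.

\begin{proof}
We use two observations. First, let $Q$ be a finite-dimensional $\Lambda$-module with a self-extension $0\to Q\to\tilde Q\to Q\to0$ on which $f$ acts as the composite $\tilde Q\to Q\to\tilde Q$. Take a projective resolution $(P,\partial)$ of $Q$ of length two, and a null-homotopy $H$ of $f$ on it. Then $H^2$ is a chain map of degree $-2$, hence zero, so $\delta=\partial+uH$ lifts $Q$ to $\cM_f$. If $g\colon P\to P[1]$ represents the extension, then $[\delta,g]=u[H,g]$, and $[H,g]$ induces $\pm\Id$ on $Q$. By (L2), the lift of $Q$ is contractible at $u=1$.

Second, every $M\in\cH$ with $\Hom(M,M)=\kk$ is the reduction of an orbit object. Indeed, the Euler form is positive definite, so $\chi(S_j,M)>0$ for some $j$. If $M$ is not simple, then one of $\Hom(M,S_j)$ and $\Hom(S_j,M)$ vanishes. Accordingly $t_jM$ or $t_j^{-1}M$ lies in $\cH$. It has smaller length, and we conclude by induction.

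In each case we now find non-isomorphic $M,M'\in\cH$, with the same class and with only scalar endomorphisms, whose lifts satisfy $M\sim S_{\rm triv}\sim M'$ at $u=1$.

a) Take $f=\xi^h+\eta^h$. The grading by the diagonal torus shows that each term of $\A_f$ involves $\xi^h$ and $\eta^h$ equally often, since $\Gamma$ is a tree. So only even powers $u^{2j}$ occur, with weight $2hj$, and $\A_f$ is homogeneous. The first observation applies to $Q=\kk[\xi]/(\xi^h)$, with $\tilde Q=\kk[\xi]/(\xi^{2h})$, and likewise to $\kk[\eta]/(\eta^h)$. Both modules have top $S_{\rm triv}$. Let $M$ and $M'$ be their radicals. These are uniserial, with the same distinct composition factors in opposite orders.

b) Take $f=y_1$, so that $\A_f$ is homogeneous. On the minimal resolution, let $C=\sum\theta_iC_i$ be the fundamental cycle, where $\theta$ is the highest root. Then $f$ is a section of $\mathcal O(-C)$ \cite{artin}. This section is non-zero on the central curve, along which $f$ vanishes to order $p_1/2$, the coefficient of $\theta$ at the branch node. The bundle $\mathcal O(-C)$ has degree one on the curve next to the extending node and degree zero on the others. So the non-vanishing spreads along the diagram to some $C_i$ with $\theta_i=1$. Thus $f$ vanishes to order exactly one along $C_i$.

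View the resolution as the $G$-Hilbert scheme. A general point of $C_i$ is a quotient $Q$ of $\kk[\xi,\eta]$ which is the regular representation of $G$ and has socle $S_i$ \cite{cb}. A tangent vector on which $df=1$ gives a self-extension as in the first observation, and dualizing gives one for $Q^\vee=\Hom_\kk(Q,\kk)$. Let $M=(\xi,\eta)Q$ and $M'=M^\vee$, both of class $\theta$. The socle of $M$ is simple and occurs only once in $M$, so $\Hom(M,M)=\kk$. The top of $M$ is the natural two-dimensional representation and the top of $M'$ is one-dimensional, so $M\not\simeq M'$.

In both cases, let $\gamma,\gamma'\in B$ be conjugates of generators which act as the twists along $M,M'$. In the periodic category $M\sim M'$, so $\rho(\gamma)=\rho(\gamma')$. In the reduction $\hom(M,M')\geq\chi(M,M')=2$, so Lemma \ref{criterion} gives $t_{M'}M\not\sim M$, whereas $t_MM\sim M$. Hence $\gamma^{-1}\gamma'$ is a non-trivial element of $\ker\rho$. Its exponent sum is zero, so it is not central. The last assertion of a) follows from Theorem \ref{main} b).
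\end{proof}

\section{{\bf Application to symplectic mapping class groups}}

Let $(M,\omega)$ be a closed monotone symplectic manifold of real dimension $2d$, with $d$ even, and with minimal Chern number $c$. Let $V_i$, $i\in\Gamma$, be Lagrangian spheres which meet transversely in one point along the edges of $\Gamma$ and are otherwise disjoint. Their Dehn twists define a homomorphism $\psi\colon B\to\pi_0{\rm Symp}(M,\omega)$.

We use the following results from Floer theory, as does \cite{kim}. The $V_i$ are objects of one summand of the monotone Fukaya category over $\mathbb C$, which satisfies Calabi-Yau duality \cite{sheridan}. Lagrangian spheres can be given $\Z/2c$-gradings \cite{graded}. A Dehn twist acts on the objects defined by Lagrangian spheres as the corresponding algebraic twist \cite{ww}. Symplectically isotopic spheres are Hamiltonian isotopic, so an element of $\ker\psi$ fixes each such object up to shift.

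By parity, $HF^*(V_i,V_i)$ is two-dimensional, so it is $\mathbb C[x]/(x^2)$ or $\mathbb C\times\mathbb C$. The second possibility occurs only in type A. To see this, suppose it holds at $i$. For each neighbour $j$, the composite $V_i\to V_j\to V_i$ spans a one-dimensional ideal, so it is a multiple of a primitive idempotent. The composite in the other order is then not nilpotent, so $HF^*(V_j,V_j)$ is semisimple too. Distinct neighbours of $i$ give orthogonal idempotents. Hence every node has at most two neighbours. Theorems \ref{main} and \ref{wild} now give the following.

\begin{corollary}
Let $\Gamma$ be of type ADE.
\begin{enumerate}
\item In types D and E, $\ker\psi$ is central unless $2c$ divides an exceptional number of $\Gamma$.
\item In type $A_n$, suppose that $HF^*(V_1,V_1)$ is not semisimple. Then $\ker\psi$ is contained in the kernel of $B\to\Mod_{0,n+1}$, and it is central unless $2c$ divides $4+(n+1)(d-2)$.
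\item If the $V_i$ are part of a configuration of Lagrangian spheres indexed by a wild tree, then $\psi$ is injective.
\end{enumerate}
\end{corollary}

\begin{remark}\label{open}
One would like a list of the possible groups $K$ for every diagram and period, as Theorem \ref{main} and Proposition \ref{sharp} provide in type A. We have not obtained this at the exceptional periods in types D and E. For $d=2$ in characteristic zero, our results decide whether $K$ must equal $Z(B)$ for every even $N$ and every $\Gamma$, except for $N=4$ in types $D_{2m+1}$ and $E_6$, and $N=2$ in type $E_8$.
\end{remark}

\end{document}
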